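\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\COST}{\mathrm{COST}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}

\title{Hierarchical Clustering of Arbitrary Graphs\\ in Sublinear Time from Random Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
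\maketitle

\begin{abstract}
Known sublinear-time oracles for hierarchical clustering assume that the input consists of expanders joined by few edges. We remove this assumption in the random seed model of Kapralov, Kumar, Lattanzi, Mousavifar and Wrzos-Kaminska. Let $G$ be any graph with $n$ vertices and $m$ edges whose vertices are divided into hidden classes. The classes need not expand or even be connected, and the degrees need not be bounded. From the class labels of $O(m^{1-c})$ random seeds, and in time $O(m^{1-c})$, we build an oracle for a hierarchical clustering of all of $G$. If some hierarchy over the classes has Dasgupta cost at most $\e mn$, where $\e\ge m^{-c}$, then our tree has cost $O(\e^{1-\delta}mn\log^4 m)$. Here $\delta>0$ is any constant and $c=c(\delta)>0$. With $m/2^{\Omega(\sqrt{\log m})}$ seeds, the approximation factor is $O(\log^{5/2}m)$ for all $\e\ge 2^{-\sqrt{\log m}}$.

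These bounds avoid the square-root loss of Cheeger's inequality, under which $\e$ would become $\sqrt\e$. The main tool is a locally computable decomposition of an arbitrary graph into small pieces. Almost every edge between pieces is tied to a seed, and for every partition of the graph, few of these seeds lie in the wrong part.
\end{abstract}

\section{Introduction}

A hierarchical clustering of a graph is a rooted tree whose leaves are the vertices. Its standard quality measure is the cost of Dasgupta~\cite{Das16}, which can be approximated to within $O(\sqrt{\log n})$ in polynomial time~\cite{CC17}. Kapralov, Kumar, Lattanzi, Mousavifar and Wrzos-Kaminska~\cite{KKLMW} studied the problem for graphs too large to read, when the algorithm is given some random \emph{seed} vertices with their cluster labels. They consider bounded-degree graphs that split into $k$ clusters of comparable size, with inner conductance at least $\varphi$ and outer conductance at most $\epsilon_{\rm out}\ll\varphi^2$. For these graphs they estimate the optimal cost to within $\sqrt{\log k}/\varphi^{O(1)}$ in time about $n^{1/2+O(\epsilon_{\rm out}/\varphi^2)}$, and they observe that their method also gives oracle access to a good tree.

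Their assumption ensures that a random walk mixes inside its cluster before it leaves. This fails for meshes, for networks with long chains, and for clusters that have clusters of their own. Dasgupta's objective is meaningful for all such graphs, which leads to the question we study.

\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering Can random seeds be extended, in sublinear time, to a near-optimal hierarchical clustering of an \emph{arbitrary} graph?}}
\end{center}

The natural approach gives each vertex the label of a seed found by a random walk. Suppose that the true classes cut an $\e$ fraction of the edges. Walks much longer than $1/\e$ steps may forget their class. After $1/\e$ steps, walks from adjacent vertices may still have distributions at distance about $\sqrt\e$, as they do on a path. So the approach can only be expected to cut a $\sqrt\e$ fraction of the edges. This is the loss in Cheeger's inequality, and it is also the origin of the condition $\epsilon_{\rm out}\ll\varphi^2$.

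We show that this loss can be avoided on every graph. For a partition $\cC$ into classes, let $\COST(\cC)$ be the cost of the best hierarchy over the classes (Definition~\ref{def:classcost}). The seeds carry only flat class labels, so the algorithm must find the hierarchy itself.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:poly}
For every $\delta\in(0,1/2]$ there is $c>0$ such that the following holds. Let $G$ be any graph, let $\cC$ be any partition of its vertices into $O(m^c)$ classes, and let $\e\in[m^{-c},1/4]$. Using $O(m^{1-c})$ random seeds and $O(m^{1-c})$ preprocessing time, one can build an oracle with query time $O(m^\delta)$ for a tree of Dasgupta cost
\[
O(\e^{-\delta}\log^4 m)\cdot\bigl(\COST(\cC)+\e mn\bigr).
\]
\end{theorem}

A smaller saving over linear time gives a polylogarithmic factor.

\begin{theorem}[Polylogarithmic approximation]\label{thm:polylog}
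Let $\e=2^{-\sqrt{\log m}}$, let $\delta\in(0,1/2]$ be a constant, and let $\cC$ be any partition of any graph into $O(1/\e)$ classes. Using $m/2^{\Omega(\sqrt{\log m})}$ seeds and preprocessing time, one can build an oracle with query time $O(m^\delta)$ for a tree of cost $O(\log^{5/2}m)\cdot(\COST(\cC)+\e mn)$.
\end{theorem}

\begin{remark}
The benchmark is not restrictive. Every graph has a partition into at most $3/\e$ classes with $\COST(\cC)\le \OPT+4\e mn$, where $\OPT$ is the optimal Dasgupta cost (Lemma~\ref{lem:flat}). With seeds labeled by such a partition, both theorems compete with the optimal tree.
\end{remark}

\begin{remark}
With this many seeds, estimating the number of edges between classes is easy: one counts the edges that are seeded at both ends. The hard part is to place the unlabeled vertices consistently. On a graph with $m=O(n)$, these are all but a vanishing fraction of the vertices.
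\end{remark}

\begin{remark}[What we do not prove]
On clusterable graphs, \cite{KKLMW} uses far fewer seeds and less preprocessing time, and has a better factor. Our gain is that no assumption on the graph is needed. We do not know whether the seeds can be removed, that is, whether the optimal cost of an arbitrary sparse graph can be estimated this accurately in time $m^{1-c}$ from the graph alone. We also do not obtain a polylogarithmic factor and a polynomial saving together for all $\e\ge m^{-c}$.
\end{remark}

\paragraph{Related work on clusterable graphs.}
Testers~\cite{CPS15,CKKMP18} and clustering oracles~\cite{Pen20,GKLMS21,KKW26} for unions of expanders all need a gap that is quadratic in the inner conductance. The hierarchical oracle of~\cite{KKLM23} assumes expansion at every level of a planted hierarchy. Peng and Shen~\cite{PS26} test for one large induced expander in an otherwise arbitrary graph, again with a quadratic gap. To our knowledge, no earlier sublinear-time algorithm extends seed labels on arbitrary graphs with less than a square-root loss.

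\paragraph{Related work on hierarchical clustering and on learning from seeds.}
For general graphs, the streaming and query algorithms of~\cite{AKLP22,ACLMW22} use at least a linear amount of space or queries in $n$. Extending labels by minimum cuts~\cite{BC01} and by harmonic functions~\cite{ZGL03} are classical methods that read the whole graph. Our algorithm uses both ideas locally. Its minimum cut step is in the spirit of the cut improvement method of~\cite{AL08}.

\paragraph{Related work on graph decompositions.}
Partition oracles give local access to a partition of a hyperfinite graph into small pieces~\cite{HKNO09}. Levi and Ron~\cite{LR13} build them by repeated contraction, and Kumar, Seshadhri and Stolman~\cite{KSS21} by truncated diffusion, in both cases for minor-free graphs. Yoshida~\cite{Yos26} partitions arbitrary bounded-degree graphs by correlated sampling from PageRank vectors, and composes a constant number of local oracles. Splitting a cluster until its boundary is well linked is a standard tool~\cite{Rac02,BKR03,CKS05}, and alternating it with contraction is the idea behind the expander hierarchy of Goranci, R\"acke, Saranurak and Tan~\cite{GRST21}. Our decomposition is a local version of that hierarchy, in which the regions that would grow too large are handed over to the seeds.

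\subsection{Basic definitions}

Throughout, $G=(V,E)$ is a simple graph without isolated vertices, $V=[n]$, and $m=|E|$ is known. A query returns the degree or the $i$-th neighbor of a vertex. A \emph{half-edge} is a pair $(v,e)$ with $v\in e\in E$, and it \emph{lies in} any set that contains $v$. For a partition $\cU$ of $V$, we write $\partial\cU$ for the set of edges between different parts. Arithmetic and dictionary operations take unit time. Running times and numbers of seeds are expectations.

\begin{definition}[Dasgupta cost~\cite{Das16}]
For a rooted tree $\cT$ with leaf set $V$, each edge $uv$ pays the number of leaves below the lowest common ancestor of $u$ and $v$. The total is $\COST(\cT)$, and $\OPT$ is its minimum over all trees.
\end{definition}

\begin{definition}[Cost of a partition]\label{def:classcost}
Let $\cC=(C_1,\dots,C_k)$ be a partition of $V$ and let $\tau$ be a rooted tree whose leaves are the classes. The \emph{size} of a node of $\tau$ is the number of vertices in the classes below it. An edge between $C_i$ and $C_j$ pays the size of their lowest common ancestor, which is $|C_i|$ if $i=j$. We write $\COST(\cC)$ for the minimum total payment over all $\tau$.
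\end{definition}

\paragraph{The random sample model.}
In a \emph{seed sample of rate $\theta$}, every half-edge is a seed independently with probability $\theta$, and a seed $(v,e)$ reveals the class of $v$. There are $2\theta m$ seeds in expectation. This is the model of~\cite{KKLMW}, in which vertices are drawn proportionally to their degrees, with a Poisson number of draws: assign each drawn vertex a uniformly random half-edge.

\paragraph{Tree oracles.}
Given a vertex $v$, a tree oracle returns the names of the nodes on the path from the root to $v$. Random choices are made on first use and stored. All answers therefore describe a single tree, which does not depend on the order of the queries.

\section{Technical overview}

The algorithm takes an accuracy $\e\in(0,1/4]$, a seed rate $\theta$, and a number of levels $T\ge1$. We set
\begin{equation}\label{eq:params}
\psi=\e^{1/T},\qquad
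\ell=8\Bigl\lceil \frac{16\ln(1/\e)}{\theta}\Bigr\rceil,\qquad
\gamma=\frac{\psi^2}{512\ln\ell},\qquad
\eta=\frac{\psi}{16\ell}.
\end{equation}
We write $Q$ for a running time of the form $\ell^{O(T)}\e^{-O(1)}$, with absolute constants in the exponents.

\begin{theorem}\label{thm:main}
Let $G$ be any graph and let $\cC$ be any partition of $V$ into $k\ge2$ classes. Suppose that $\theta\ge 2\cdot10^4\,k/(\e^2\sqrt m)$ and $\ell^T\le\e n$. Given a seed sample of rate $\theta$, Algorithm~\ref{alg:main} runs in time $O(\theta m)+\poly(k/\e)+Q\log n$ and builds an oracle for a tree $\cT$, with query time $Q$. With probability at least $0.9$,
\[
\COST(\cT)\le O\bigl(T\,\e^{-2/T}\log^3\ell\,\log k\bigr)\cdot\bigl(\COST(\cC)+\e mn\bigr).
\]
\end{theorem}

The algorithm treats the scales $s_i=n/2^i$ separately, for $1\le i\le L:=\lfloor\log_2(1/\e)\rfloor$. Note that $\e n\le s_L<2\e n$.

\begin{algorithm}[H]
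\caption{\textsc{TreeOracle}$(G,\e,\theta,T)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Extract two independent seed samples of rate $\theta/2$.
\STATE From the first sample, find for each $i\le L$ a partition $\cU_i$ with parts of size at most $5s_i$, known only on the seeds (Lemma~\ref{lem:scales}).
\STATE With the second sample, set up the decomposition of Theorem~\ref{thm:decomp}.
\STATE For each $i\le L$, turn $\cU_i$ into an oracle for a partition $\cQ_i$ of $V$ (Lemma~\ref{lem:extend}).
\STATE On query $v$, return the names of the parts of $\cQ_1,\dots,\cQ_L$ that contain $v$.
\end{algorithmic}
\end{algorithm}

The nodes of $\cT$ at depth $i\le L$ are the cells of the common refinement of $\cQ_1,\dots,\cQ_i$. The vertices hang from the nodes at depth $L$.

\subsection{Sublinear time access to a decomposition}

Our main technical result does not look at the labels. It divides the graph into small pieces and ties the edges between them to seeds.

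\begin{theorem}\label{thm:decomp}
Given a seed sample of rate $\theta/2$, there is a randomized construction that partitions $V$ into \emph{pieces}, marks every edge as \emph{internal}, \emph{frozen} or \emph{active}, and assigns to each half-edge of a frozen edge a \emph{guide}, which is a seed or $\bot$. It has the following properties.
\begin{enumerate}
\item[(a)] Every piece has at most $\ell^T$ vertices, and each internal edge has both ends in one piece.
\item[(b)] The set $F$ of active edges satisfies $\E|F|\le\e m$.
\item[(c)] Let $\cU$ be any fixed partition of $V$. Call a frozen half-edge \emph{wrong} if its guide is $\bot$ or lies in a different part of $\cU$. The number $\err(\cU)$ of wrong half-edges satisfies
\[
\E[\err(\cU)]\le O\bigl(T\e^{-2/T}\log^3\ell\bigr)\,|\partial\cU|+2\e m.
\]
\item[(d)] A vertex of degree at least $\ell$ is a piece by itself, and its half-edges are all frozen and share one guide. The piece of any given vertex, with the marks and guides of its half-edges, can be computed in time $Q$.
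\end{enumerate}
\end{theorem}

The construction has $T$ levels. Initially every vertex is a piece and every edge is active. Let $a(X)$ be the number of active half-edges in a set $X$. We keep every piece \emph{linked}: a cut of the piece that separates many active half-edges must cut many internal edges. Contracting linked pieces increases the size of any cut by at most a factor $O(\log^2\ell)$.

At each level we run a short walk, of about $1/\gamma$ steps, on the contracted graph. There are two cases for each piece.
\begin{itemize}
\item The walk spreads over about $\ell$ half-edges or more. Then it finds a seed, which becomes the guide for the active edges of the piece. These edges are frozen and play no further part.
\item The walk stays concentrated. Such pieces are merged by correlated sampling, and only about a $\psi$ fraction of the edges remain active.
\end{itemize}
The merging step does suffer a square-root loss, since it uses about $\psi^{-2}$ steps to gain a factor $\psi$. However, we then split each merged cluster into linked pieces by computing cuts \emph{in the original graph}. This at most doubles the number of active edges. The next level inherits only the linkedness, so the losses of the levels add up and do not multiply. After $T$ levels, a $\psi^T=\e$ fraction of the edges is active, and the total loss is about $T\psi^{-2}$.

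\subsection{Extending a partition from the seeds}

Guides say nothing directly about the interior of a piece. Since pieces are small, we fill them in by minimum cuts. This could put too many vertices into one part, which would be expensive for Dasgupta's objective. We prevent this by charging each part a price per vertex, chosen by sampling.

\begin{lemma}\label{lem:extend}
Fix an outcome of Theorem~\ref{thm:decomp}. Let $\cU$ be a partition with parts of size at most $s$, where $s\ge\e n\ge\ell^T$, and suppose the part of every seed is known. In time $Q\log n$ one can build an oracle for a partition $\cQ$, with query time $Q$. With probability at least $1-1/(100n)$, all parts of $\cQ$ have size at most $4s$ and
\[
|\partial\cQ|\le|F|+7|\partial\cU|+7\,\err(\cU)+\e m.
\]
\end{lemma}

\subsection{Learning the hierarchy over the classes}

As in~\cite{KKLMW}, we estimate the graph obtained by contracting the classes and run an offline algorithm on it. Fix a tree $\tau^*$ that attains $\COST(\cC)$, and let $N(s)$ be the number of edges that pay more than $s$ in $\tau^*$.

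\begin{lemma}\label{lem:scales}
Under the assumptions of Theorem~\ref{thm:main}, a seed sample of rate $\theta/2$ and time $O(\theta m)+\poly(k/\e)$ suffice to describe partitions $\cU_1,\dots,\cU_L$, in which the part of a vertex is determined by its name and its class. With probability at least $0.98$, every $\cU_i$ has parts of size at most $5s_i$ and
\[
|\partial\cU_i|=O(\log k)\cdot(N(s_i)+\e m).
\]
\end{lemma}

Appendix~\ref{app:main} proves Lemma~\ref{lem:scales} and the main theorems. Appendix~\ref{app:extend} proves Lemma~\ref{lem:extend}, and Appendix~\ref{app:decomp} proves Theorem~\ref{thm:decomp}.

\appendix

\section{Proof of main result (Theorem~\ref{thm:main})}\label{app:main}

\subsection{One partition per scale (Proof of Lemma~\ref{lem:scales})}

We use the following bicriteria algorithm.

\begin{fact}[\cite{ENRS99}]\label{fact:enrs}
Consider a graph on at most $k$ vertices with nonnegative edge and vertex weights, where each vertex has weight at most $w$. In polynomial time one can find a partition into parts of weight at most $2w$ whose cut is $O(\log k)$ times the minimum cut of a partition into parts of weight at most $w$.
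\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Let $W_{ij}$ be the number of edges between $C_i$ and $C_j$, for $i<j$. Let $\widehat W_{ij}$ be $(2/\theta)^2$ times the number of these edges whose two half-edges are both seeds. Let $\widehat w_i$ be the sum of $2/(\theta\deg v)$ over the seeds $(v,e)$ with $v\in C_i$. These are unbiased estimates of $W_{ij}$ and $|C_i|$, with variances at most $4W_{ij}/\theta^2$ and $2|C_i|/\theta$. By Cauchy--Schwarz, the bound on $\theta$, and $n\ge\sqrt m$,
\[
\E\sum_{i<j}|\widehat W_{ij}-W_{ij}|\le\frac{2k\sqrt m}{\theta}\le\frac{\e m}{100},
\qquad
\E\sum_i\bigl|\widehat w_i-|C_i|\bigr|\le\sqrt{\frac{2kn}{\theta}}\le\frac{\e n}{100}.
\]
With probability at least $0.98$, the two sums are at most $\e m$ and $\e n$. Assume this, and fix a scale $s=s_i\ge\e n$.

Call a class \emph{heavy} if its estimated size exceeds $2s$, and \emph{light} otherwise. A heavy class has more than $s$ vertices, so at most $N(s)$ edges touch heavy classes. Each vertex of a heavy class becomes a singleton part of $\cU_i$.

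The light classes can be grouped according to the maximal nodes of $\tau^*$ of size at most $s$, with each class larger than $s$ left on its own. Every such group has estimated size at most $2s$. Every edge between two groups pays more than $s$ in $\tau^*$, so the estimated cut is at most $N(s)+\e m$. Apply Fact~\ref{fact:enrs} to the light classes, with the estimated weights and $w=2s$. The resulting groups have true size at most $4s+\e n\le5s$, and their true cut is $O(\log k)(N(s)+\e m)$. They form the remaining parts of $\cU_i$.
\end{proof}

\subsection{Correctness of \textsc{TreeOracle}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To obtain the two samples, put each seed in both with probability $\theta/4$, in only the first with probability $1/2-\theta/4$, and in only the second with the same probability. This gives two independent samples of rate $\theta/2$.

Condition on a first sample for which Lemma~\ref{lem:scales} succeeds. The partitions $\cU_i$ are now fixed, so Theorem~\ref{thm:decomp}(c) applies to each of them. Apply Lemma~\ref{lem:extend} to $\cU_i$ with size bound $5s_i$. With probability at least $0.99$ it succeeds for all $i$. In that case $\cQ_i$ has parts of size at most $20s_i$, and
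\[
|\partial\cQ_i|\le Y_i:=|F|+7|\partial\cU_i|+7\,\err(\cU_i)+\e m.
\]
An edge that is first separated by $\cQ_i$ pays at most $40s_i$ in $\cT$. An edge that no $\cQ_i$ separates pays at most $20s_L\le40\e n$. Hence
\[
\COST(\cT)\le40\sum_{i\le L}s_iY_i+40\e mn.
\]
Let $\Lambda=T\e^{-2/T}\log^3\ell\,\log k$. Theorem~\ref{thm:decomp} and Lemma~\ref{lem:scales} give $\E Y_i=O(\Lambda)(N(s_i)+\e m)$. We have $\sum_is_i\le n$. We also have $\sum_is_iN(s_i)\le2\,\COST(\cC)$, because the scales below any payment $x$ sum to at most $2x$. Thus
\[
\E\sum_is_iY_i=O(\Lambda)\bigl(\COST(\cC)+\e mn\bigr).
\]
By Markov's inequality, the sum is at most $20$ times its expectation with probability at least $0.95$. The total failure probability is below $0.1$. The running times follow from the two lemmas, with the factor $L$ absorbed in $Q$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:poly} and~\ref{thm:polylog}]
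For Theorem~\ref{thm:poly}, take $T=\lceil2/\delta\rceil$ and $\theta=m^{-c}$. Then $\ell=O(m^c\log m)$ and $Q=m^{O(cT)}$. For Theorem~\ref{thm:polylog}, take $T=\lceil\sqrt{\log m}\,\rceil$ and $\theta=2^{-c\sqrt{\log m}}$. Then $\e^{-2/T}\le4$, each of $T$, $\log\ell$ and $\log k$ is $O(\sqrt{\log m})$, and $Q=m^{O(c)}$. In both cases, if $c$ is small enough in terms of $\delta$ and $m$ is large, the assumptions of Theorem~\ref{thm:main} hold, $Q\le m^\delta$, and the preprocessing time is $O(\theta m)$.
\end{proof}

\subsection{Every graph has good classes}

\begin{lemma}\label{lem:flat}
If $1/n\le\e\le1/4$, there is a partition $\cC$ into at most $3/\e$ classes with $\COST(\cC)\le\OPT+4\e mn$.
\end{lemma}

\begin{proof}
Take an optimal tree, which may be assumed binary, and let $s=\lceil\e n\rceil\le2\e n$. Call a node \emph{large} if it has more than $s$ leaves. At most $n/s$ large nodes have no large child. So the large nodes split into at most $2n/s$ vertical paths, each ending at a node with zero or two large children.

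List the small subtrees that hang from each path, from top to bottom. Group consecutive subtrees into classes, closing a class as soon as it has more than $s$ vertices. Classes have at most $2s$ vertices, and there are at most $n/s+2n/s\le3/\e$ of them. Attach each class to the highest node from which one of its subtrees hangs, and discard nodes with no class below them. No node gains vertices.

An edge inside a class pays at most $2s$. Consider an edge between different classes, with old lowest common ancestor $y$. Its new lowest common ancestor is either $y$, or the node $x$ above $y$ on the same path at which the class of one endpoint is attached. In the second case, all old leaves of $x$ that are not below $y$ belong to that class. So every payment grows by at most $2s$.
\end{proof}

\section{Extending a partition (Proof of Lemma~\ref{lem:extend})}\label{app:extend}

\begin{proof}
Write $\cU=\{U_b\}$. The \emph{label} of a frozen half-edge is the index $b$ of the part that contains its guide, or $\bot$ if the guide is $\bot$. For an index $b$ and a set $S\subseteq V$, define
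\begin{align*}
J_b(S)={}&\#\{\text{internal edges with exactly one end in }S\}\\
&+\#\{\text{frozen half-edges }(v,e):\ \one[v\in S]\ne\one[(v,e)\text{ has label }b]\}.
\end{align*}
Each edge of $\partial\cU$ and each wrong half-edge contributes to $J_b(U_b)$ for at most two indices $b$. Therefore
\begin{equation}\label{eq:truth}
\sum_bJ_b(U_b)\le2|\partial\cU|+2\,\err(\cU).
\end{equation}

\paragraph{Local minimization.}
For a price $p>0$, let $S_b(p)$ be the inclusion-minimal minimizer of $J_b(S)+p|S|$. This objective is a sum over the pieces. On each piece it is a minimum $s$--$t$ cut problem, and the minimizer is empty if the label $b$ does not occur there. By Theorem~\ref{thm:decomp}(a) and (d), we can thus list all $b$ with $v\in S_b(p)$ in time $Q$. Comparing with $S=U_b$ gives
\begin{equation}\label{eq:compare}
J_b(S_b(p))+p|S_b(p)|\le J_b(U_b)+p|U_b|.
\end{equation}
In particular, $|S_b(p)|\le2s$ whenever $p\ge J_b(U_b)/s$.

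\paragraph{Choosing the prices.}
Let $p_0=\e m/n$, and consider the prices $p_0,2p_0,4p_0,\dots$ up to the first that is at least $2m/s$. There are $O(\log(1/\e))$ of them. Since $J_b\le2m$, the last one is at least $J_b(U_b)/s$.

Sample $O(\e^{-2}\log n)$ uniform vertices. By Hoeffding's inequality and a union bound, with probability at least $1-1/(100n)$ this estimates every $|S_b(p)|$ to within $\e n\le s$. Assume this event. Let $p_b$ be the smallest price whose estimate is at most $3s$, and let $S_b=S_b(p_b)$. Only the indices seen in the sample need to be stored, as all others get the price $p_0$.

Then $|S_b|\le4s$ and $p_b\le\max\{p_0,\,2J_b(U_b)/s\}$. By~\eqref{eq:compare}, $J_b(S_b)\le3J_b(U_b)+p_0|U_b|$. Summing over $b$ and using~\eqref{eq:truth},
\begin{equation}\label{eq:sumJ}
\sum_bJ_b(S_b)\le6|\partial\cU|+6\,\err(\cU)+\e m.
\end{equation}

\paragraph{The partition.}
Assign each vertex to the smallest $b$ with $v\in S_b$. Within each piece, the vertices that lie in no $S_b$ form one further part. All parts have size at most $\max\{4s,\ell^T\}=4s$.

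It remains to count the cut edges. At most $|F|$ of them are active. If an internal edge is cut, its ends differ in membership of some $S_b$, so it is counted in~\eqref{eq:sumJ}. Now let $e$ be a frozen edge that is cut. If $e\notin\partial\cU$ and neither of its half-edges is wrong, then both half-edges have the same label $b$. As $e$ is cut, one of its ends lies outside $S_b$, or lies in $S_{b'}$ for some $b'\ne b$. That half-edge is counted in~\eqref{eq:sumJ}. The other frozen edges number at most $|\partial\cU|+\err(\cU)$. Adding these bounds proves the lemma.
\end{proof}

\section{The decomposition (Proof of Theorem~\ref{thm:decomp})}\label{app:decomp}

At each level $j=0,\dots,T$ we have a partition into pieces and a marking of the edges. Let $F_j$ be the set of active edges, and let $a(X)$ count the active half-edges in $X$. For a suitable $\beta=O(\log^2\ell)$ with $\beta\ge1$, we maintain three invariants.
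\begin{enumerate}
\item[(I1)] Each internal edge lies inside a piece, and each active edge joins two different pieces.
\item[(I2)] Every piece $P$ is \emph{linked}: for every $X\subseteq P$, at least $\min\{a(X),a(P\setminus X)\}/\beta$ internal edges join $X$ to $P\setminus X$.
\item[(I3)] Every piece has at most $\ell^j$ vertices.
\end{enumerate}
They hold at level $0$, where the pieces are the vertices and $F_0=E$. Let $H_j$ be the multigraph with edge set $F_j$ whose nodes are the pieces $A$ with $a(A)>0$. The degree of $A$ in $H_j$ is $a(A)$.

\subsection{Truncated PageRank}

Consider the walk on $H_j$ that stops with probability $\gamma$ before each step, and otherwise follows a uniformly random incident edge. Let $p_A(B)$ be the probability that the walk from $A$ stops at $B$. By reversibility, $a(A)p_A(B)=a(B)p_B(A)$. Define
\[
g_A(B)=\max\{p_A(B)-a(B)/\ell,\ 0\}.
\]
Since $p_A$ and $p_B$ are probability distributions, reversibility gives
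\begin{equation}\label{eq:support}
\sum_{B:\,g_A(B)>0}a(B)<\ell\quad\text{for every }A,
\qquad
\sum_{A:\,g_A(B)>0}a(A)<\ell\quad\text{for every }B.
\end{equation}
The next lemma is a truncated form of the standard entropy bound on the gradient of a random walk (see, e.g.,~\cite{BDKY15}).

\begin{lemma}\label{lem:smooth}
$\sum_{AA'\in F_j}\|g_A-g_{A'}\|_1\le\psi|F_j|/8$.
\end{lemma}

\begin{proof}
Fix $B$ and let $h(A)=p_A(B)/a(B)=p_B(A)/a(A)$. Then $0\le h\le1$ and $\sum_Aa(A)h(A)=1$. Conditioning on the first step of the walk gives
\[
(1-\gamma)\sum_{A'\sim A}\bigl(h(A)-h(A')\bigr)=\gamma\,\one[A=B]-\gamma\,a(A)h(A).
\]
Let $h^+=\max\{h,1/\ell\}$ and $\phi=\ln(\ell h^+)$, so that $0\le\phi\le\ln\ell$. Multiply the identity by $\phi(A)$ and sum over $A$. As $\gamma\le1/2$,
\[
\sum_{AA'\in F_j}\bigl(h(A)-h(A')\bigr)\bigl(\phi(A)-\phi(A')\bigr)\le2\gamma\ln\ell.
\]
Every term is nonnegative. If $h^+(A)>h^+(A')$, then $h^+(A)=h(A)$, and the term is at least $(h^+(A)-h^+(A'))^2/h(A)$. The denominators sum to at most $\sum_Aa(A)h(A)=1$. By Cauchy--Schwarz and~\eqref{eq:params},
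\[
\sum_{AA'\in F_j}|h^+(A)-h^+(A')|\le\sqrt{2\gamma\ln\ell}=\psi/16.
\]
Finally, $g_A(B)=a(B)(h^+(A)-1/\ell)$. Multiply by $a(B)$ and sum over $B$, using $\sum_Ba(B)=2|F_j|$.
\end{proof}

We approximate $p_A$ by the push method of~\cite{ACL06}. Start with $\tilde p_A=0$ and the residual $r=\one_A$. While some $B$ has $r(B)\ge\eta a(B)$, take the first such $B$ in a fixed order, add $\gamma r(B)$ to $\tilde p_A(B)$, and pass the rest of $r(B)$ evenly along the edges of $B$. This preserves the identity $p_A=\tilde p_A+\sum_Br(B)p_B$. Each push adds at least $\gamma\eta a(B)$ to $\|\tilde p_A\|_1\le1$, so at most $1/(\gamma\eta)$ edges are traversed in total. At the end, reversibility gives $0\le p_A(B)-\tilde p_A(B)\le\eta a(B)$ for all $B$.

Let $\tilde g_A(B)=\max\{\tilde p_A(B)-a(B)/\ell,\,0\}$. By~\eqref{eq:support},
\begin{equation}\label{eq:approx}
0\le\tilde g_A\le g_A,\qquad\|g_A-\tilde g_A\|_1\le\eta\ell=\psi/16.
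\end{equation}
We call $A$ \emph{wide} if $\|\tilde g_A\|_1<1/2$, and \emph{narrow} otherwise. By the second bound in~\eqref{eq:support}, a piece with $a(A)\ge\ell$ has $g_A=0$ and is wide.

\subsection{Splitting a cluster into linked pieces}

\begin{fact}[\cite{LR99}]\label{fact:lr}
Given a graph with nonnegative integer vertex weights $a$ of total at most $\ell$, a deterministic polynomial-time algorithm finds a cut $(X,\bar X)$ whose ratio $|E(X,\bar X)|/\min\{a(X),a(\bar X)\}$ is within a factor $O(\log\ell)$ of the minimum over all cuts with positive weight on both sides.
\end{fact}

The procedure $\textsc{Split}(K)$ applies Fact~\ref{fact:lr} to the internal edges of $K$, with the current weights $a$. If the cut it finds has ratio at most $1/(9\ln\ell)$, it marks the cut edges as active and recurses on both sides. Otherwise, or if no cut has positive weight on both sides, $K$ becomes a piece.

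\begin{lemma}\label{lem:split}
Let $a(K)<\ell$. Then $\textsc{Split}(K)$ returns pieces that satisfy (I2) with $\beta=O(\log^2\ell)$, and it at most doubles the number of active half-edges in $K$.
\end{lemma}

\begin{proof}
Suppose a set of weight $b<\ell$ is split into sides of weights $b_1\le b_2$ by a cut with $z\le b_1/(9\ln\ell)$ edges. The new weights are $b_1+z$ and $b_2+z$, and both are at most $b$. So Fact~\ref{fact:lr} applies throughout, and the stopping rule gives (I2).

Let $f(x)=x(1+\ln x/\ln\ell)$. On $[1,\ell]$ we have $x\le f(x)\le2x$ and $f'(x)\le3$. Also $f(b)-f(b_1)-f(b_2)\ge b_1\ln2/\ln\ell\ge6z$. Hence $f(b_1+z)+f(b_2+z)\le f(b)$. The sum of $f$ over the current sets never increases, so the final total weight is at most $f(a(K))\le2a(K)$.
\end{proof}

\subsection{One level}

\begin{algorithm}[H]
\caption{\textsc{NextLevel}: from level $j$ to level $j+1$}\label{alg:level}
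\begin{algorithmic}[1]
\STATE Draw an independent exponential variable $\xi_B$ of mean $1$ for every node $B$ of $H_j$.
\STATE Give each narrow piece $A$ the \emph{center} $\arg\min_B\,\xi_B/\tilde g_A(B)$.
\STATE Form \emph{clusters}: the maximal connected sets in $H_j$ of narrow pieces with a common center.
\STATE Mark as frozen every active edge that has an end in a wide piece.
\STATE Mark as internal every active edge that has both ends in one cluster.
\STATE Run \textsc{Split} on the union of each cluster. Leave all other pieces unchanged.
\end{algorithmic}
\end{algorithm}

Steps 1 and 2 are correlated sampling~\cite{KT02} in its exponential clocks form~\cite{BNS13}. The algorithm does not use the seeds.

\begin{lemma}\label{lem:level}
Algorithm~\ref{alg:level} preserves (I1)--(I3), and $\E[\,|F_{j+1}|\mid\text{level }j\,]\le\psi|F_j|$.
\end{lemma}

\begin{proof}
All pieces $A$ in a cluster with center $B$ have $g_A(B)>0$. By~\eqref{eq:support}, their degrees sum to less than $\ell$. So a cluster has fewer than $\ell$ pieces, which gives (I3), and Lemma~\ref{lem:split} applies to it. Pieces outside clusters have no active edges left and are trivially linked. Invariant (I1) is immediate.

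Consider adjacent narrow pieces $A$ and $A'$. Let $\mu$ and $M$ be the pointwise minimum and maximum of $\tilde g_A$ and $\tilde g_{A'}$. Both pieces choose $B$ if $\xi_B/\mu(B)<\xi_{B'}/M(B')$ for all $B'\ne B$. This event has probability at least $\mu(B)/\|M\|_1$. So their centers differ with probability at most
\[
1-\frac{\|\mu\|_1}{\|M\|_1}=\frac{\|\tilde g_A-\tilde g_{A'}\|_1}{\|M\|_1}\le2\|\tilde g_A-\tilde g_{A'}\|_1.
\]
Only edges between narrow pieces with different centers are active after Step 5. By Lemma~\ref{lem:smooth} and~\eqref{eq:approx}, their expected number is at most $2(\psi/8+\psi/8)|F_j|=\psi|F_j|/2$. Step 6 at most doubles it.
\end{proof}

The output of the construction is the state at level $T$. The invariants give property (a), and $\E|F_T|\le\psi^Tm=\e m$ gives property (b).

\subsection{Guides}

Fix the pieces and marks at all levels. Let $A$ be a wide piece at level $j<T$. A \emph{trial} runs the walk on $H_j$ from $A$ and picks a uniformly random active half-edge of the piece where it stops. Let $q_A$ be the distribution of this half-edge. Run $\ell/8$ independent trials, and let the \emph{anchor} of $A$ be the first outcome that is a seed, or $\bot$ if there is none.

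Now let $e=uv$ be frozen in the step from level $j$ to level $j+1$. The guide of $(u,e)$ is the anchor of the piece of $u$ if that piece is wide. Otherwise it is the anchor of the piece of $v$, which is then wide.

\begin{lemma}\label{lem:anchor}
Over the seeds and the trials, the anchor of $A$ is $\bot$ with probability at most $\e$, and it equals a given half-edge $x$ with probability at most $8q_A(x)$.
\end{lemma}

\begin{proof}
Since $A$ is wide, \eqref{eq:approx} gives $\|g_A\|_1\le3/4$. Equivalently, $\sum_x\min\{q_A(x),1/\ell\}\ge1/4$. So a trial avoids any given set of at most $\ell/8$ half-edges with probability at least $1/8$.

Condition on the outcomes of the first $i-1$ trials, and on none of them being a seed. Every other half-edge is still a seed with probability $\theta/2$. Trial $i$ therefore finds a seed with probability at least $\theta/16$, and finds the seed $x$ with probability at most $(\theta/2)q_A(x)$. All trials fail with probability at most $e^{-(\theta/16)(\ell/8)}\le\e$. The anchor is $x$ with probability at most
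\[
\sum_{i\ge1}(1-\theta/16)^{i-1}(\theta/2)\,q_A(x)=8q_A(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of property (c)]
Let $\Delta=|\partial\cU|$ and fix a level $j<T$. Give each node $A$ of $H_j$ a \emph{main part}: a part of $\cU$ that contains the largest number of its active half-edges. Call the other active half-edges of $A$ \emph{stray}.

Every part $U$ other than the main part has $a(U\cap A)\le a(A)/2$. By (I2), $a(U\cap A)$ is at most $\beta$ times the number of internal edges from $U\cap A$ to $A\setminus U$. Summing over $U$ and $A$ shows that there are at most $2\beta\Delta$ stray half-edges. An active edge between pieces with different main parts is in $\partial\cU$ or has a stray half-edge. So there are at most $3\beta\Delta$ such edges.

Start a trial from every node $A$ of $H_j$, with weight $a(A)$. This measure is stationary. Each step therefore crosses each edge with total weight $2$, and each active half-edge is the outcome with total weight $1$. The number of steps is independent of the trajectory and has mean at most $1/\gamma$. The outcome can lie outside the main part of $A$ only if the walk changes main part or the outcome is stray. Thus
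\[
\sum_Aa(A)\Pr_{x\sim q_A}[x\text{ lies outside the main part of }A]\le\frac{6\beta\Delta}{\gamma}+2\beta\Delta\le\frac{8\beta\Delta}{\gamma}.
\]
By Lemma~\ref{lem:anchor}, the same sum over the wide pieces, with $x$ replaced by the anchor and $\bot$ not counted, is at most $64\beta\Delta/\gamma$.

Consider a half-edge frozen at this level and guided by the anchor of $A$. Associate it with the half-edge $y$ of the same edge that lies in $A$. Each $y$ is associated with at most two half-edges. If the guide is not $\bot$ and the half-edge is wrong, then the anchor lies outside the main part of $A$, or $y$ is stray, or the edge is in $\partial\cU$. The expected number of such half-edges is at most
\[
2\cdot\frac{64\beta\Delta}{\gamma}+2\cdot2\beta\Delta+2\Delta=O\bigl(\psi^{-2}\log^3\ell\bigr)\Delta.
\]
We sum this over the $T$ levels. Each edge is frozen at most once, so by Lemma~\ref{lem:anchor} the expected number of half-edges with guide $\bot$ is at most $2\e m$. Since $\psi^{-2}=\e^{-2/T}$, property (c) follows.
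\end{proof}

\subsection{Local implementation}

\begin{proof}[Proof of property (d)]
A vertex of degree at least $\ell$ is wide at level $0$. All its edges are frozen at once, its half-edges are guided by its own anchor, and it never joins a cluster. Every other piece consists of vertices of degree less than $\ell$, so it has at most $\ell^{T+1}$ half-edges.

Name each piece by its level and its smallest vertex, and index the random choices by these names. Let $\textsc{Piece}_j(v)$ return the level-$j$ piece of $v$, the marks of its half-edges, and the name of the wide piece that guides each frozen half-edge. For a vertex of degree at least $\ell$ this description is implicit. At level $0$ the procedure is just access to $G$. Following an edge of $H_j$ takes one call to $\textsc{Piece}_j$.

To compute $\textsc{Piece}_{j+1}(v)$, first find $A=\textsc{Piece}_j(v)$. If $a(A)=0$, nothing changes. Otherwise compute $\tilde g_A$, using $O(1/(\gamma\eta))$ calls. If $A$ is wide, freeze its active edges. If $A$ is narrow, find its cluster by breadth-first search. The cluster has fewer than $\ell$ active half-edges. For each of them we compute $\tilde g$ at the other end, which tells us whether that piece is wide and, if not, what its center is. This determines all marks in the cluster after Step 5. Then run $\textsc{Split}$ and return the piece that contains $v$. The push method and $\textsc{Split}$ are deterministic, so the result agrees with Algorithm~\ref{alg:level}.

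One call to $\textsc{Piece}_{j+1}$ makes
\[
O\bigl(\ell/(\gamma\eta)\bigr)=O(\ell^2\psi^{-3}\log\ell)
\]
calls to $\textsc{Piece}_j$ and takes $\poly(\ell^T/\psi)$ further time. Since $\psi^{-3T}=\e^{-3}$, a call at any level takes time $\ell^{O(T)}\e^{-O(1)}$. Finally, a piece needs at most $\ell^{T+1}$ anchors, and each anchor takes $O(\ell/\gamma)$ calls in expectation. The total time is $\ell^{O(T)}\e^{-O(1)}$, as claimed.
\end{proof}

\end{document}
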